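# Diffusion-limited aggregation with long range jumps: the view from the tips, and a fractal scaling limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider diffusion-limited aggregation on $\mathbb Z$ driven by a symmetric random walk whose step probabilities decay as $|x|^{-1-\alpha}$. Amir, Angel, Benjamini and Kozma asked whether the aggregate has a scaling limit. We show that there is $\alpha_0<3$ such that for $\alpha\in(\alpha_0,3)$ the rescaled aggregate converges in law to a random compact set of Hausdorff dimension $(\alpha-1)/2$. The limit depends on the walk only through $\alpha$. For $\alpha=3$ the limit is an interval, and the diameter is asymptotic to an explicit multiple of $n\sqrt{\log n}$. For $2<\alpha\le\alpha_0$ we describe the subsequential limits, but do not prove that they coincide.

## 1 Introduction

We study the large scale shape of the long range diffusion-limited aggregation (DLA) introduced in [AABK]. Particles arrive from infinity one at a time, and each is frozen at the site from which it first attempts to jump onto the aggregate. We show that, for an interval of tail exponents, this lattice model converges to a random fractal.

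DLA goes back to Witten and Sander [WS]. Kesten [Ke] bounded its growth rate, and recent results on its geometry can be found in [DJ]. Scaling limits are known for some related models. The Hastings–Levitov cluster HL(0) converges to a disc [NT], and the critical multi-particle aggregate on $\mathbb Z$ is an interval whose length has a random limit [ENS]. We know of no lattice DLA for which convergence to a fractal has been proved.

For the long range model, [AABK] shows that the diameter is $n^{2/(\alpha-1)+o(1)}$ when $2<\alpha\le3$. Transient walks are treated in [AAK]. Amir [Am] proves a law of large numbers for $\alpha>3$ by means of renewal times, and shows that this renewal structure is absent when $2<\alpha<3$. The introduction of [AABK] asks whether the aggregate has a scaling limit, and proposes three objects: the set itself, the uniform measure on it, and its harmonic measure. For long range last- and first-passage percolation on the line, limit laws are obtained in [FMS] and [CD]. Those models are monotone, whereas DLA is not.

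Our starting point is the method of Bezborodov, Di Persio, Krueger and Tkachov [BDKT] for a truncated birth process; see also Mollison [Mo] for the simple epidemic. They look at the process from its tip. The tip moves at a guaranteed pace whatever the past, so the mass close behind it is young and hence small. This bounds the compensator of the jumps of the tip. We use the idea twice. First it gives the order of growth, by an argument close in spirit to [AABK, Section 5]. Then we apply it to a *perturbation* of the process: displaced mass is left behind too quickly to cause much further displacement. This second step replaces monotonicity and gives uniqueness of the limit.

The main result is Theorem 2.1. Section 2 contains the model and the statements. Section 3 deals with the lattice aggregate and Section 4 with its continuous-space counterpart. Uniqueness is proved in Sections 5 and 6, and the case $\alpha=3$ is treated in Section 7.

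## 2 The model, assumptions and results

Let $p$ be a symmetric probability distribution on $\mathbb Z$ with
$$p(x)\sim c_0|x|^{-1-\alpha},\quad |x|\to\infty,\qquad c_0>0,\quad 2<\alpha\le3 .$$
Denote its variance by $\sigma^2$, and put
$$\kappa=c_0/\sigma^2,\qquad q=\tfrac{\alpha-1}2,\qquad \beta=1/q,\qquad b_n=(\kappa n^2/2)^{1/(\alpha-1)} .$$

Let $G_A(z,x)$ be the expected number of visits to $x$, before hitting $A$, of the $p$-walk started at $z$. For finite nonempty $A$ the limits $g_A^\pm(x)=\lim_{z\to\pm\infty}G_A(z,x)$ exist, and $g^\pm_A(x)p(a-x)$ is a probability distribution on pairs $x\notin A$, $a\in A$ [AABK, Lemma 2.1]. Set $g_A=(g_A^++g_A^-)/2$.

The aggregate starts from $A_0=\{0\}$. At step $k$ we toss a fair sign $\iota_k$, draw a pair $(x_k,a)$ from $g^{\iota_k}_{A_{k-1}}(x)p(a-x)$, and set $A_k=A_{k-1}\cup\{x_k\}$. We call $a$ the parent of $x_k$. Its conditional law given $A_{k-1}$ is the harmonic measure of $A_{k-1}$.

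The tips are $R^+_k=\max A_k$ and $R^-_k=\min A_k$. Let $X^{n,\pm}_t=R^\pm_{\lfloor nt\rfloor}/b_n$. Let $\mu_n$ and $\mathrm{hm}_n$ be the images of the uniform and harmonic measures of $A_n$ under $x\mapsto x/b_n$. We consider
$$\mathbf A_n=(X^n,\ A_n/b_n,\ \mu_n,\ \mathrm{hm}_n)$$
in the product of the Skorokhod $J_1$, Hausdorff and weak topologies.

To describe the limit, put
$$k(a,y)=y(a+y)^{-1-\alpha},\qquad a\ge0,\ y>0 .$$
A *tip process* is a càdlàg pair $X=(X^+,X^-)$ with $X_0=0$ such that $X^+$ and $-X^-$ are nondecreasing, equal the sums of their jumps, and never jump together, and such that $X^\pm$ jumps by $\pm y$ with intensity
$$\sum_{j=\pm}\int_0^tk\big(|X^\pm_{t-}-X^j_s|,\,y\big)\,ds\ dy\,dt. \tag{2.1}$$
With $X$ we associate $\mathbf A(X)=(X,K,\mu,\mathrm{hm})$, where
$$K=\overline{\{X_t^\pm:t\le1\}},\qquad \mu=\frac12\int_0^1(\delta_{X_t^+}+\delta_{X^-_t})\,dt,\qquad \mathrm{hm}=\frac12(\delta_{X_1^+}+\delta_{X_1^-}).$$

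**Theorem 2.1.** *There is an absolute constant $\alpha_0\in(2,3)$ such that for $\alpha\in(\alpha_0,3)$ the tip process exists and is unique in law, and $\mathbf A_n\to\mathbf A(X)$ in law. The set $K$ has Hausdorff dimension $(\alpha-1)/2$ a.s.*

**Remark 2.2.** In particular, $n^{-2/(\alpha-1)}\operatorname{diam}A_n$ converges in law. The limit is a.s. positive, so the aggregate normalized by its own diameter converges too. The limit is not constant, since (2.1) allows arbitrarily long jumps. If $X$ is a tip process, so is $(\lambda^{-\beta}X_{\lambda t})$. Thus $X$ is self-similar.

**Theorem 2.3.** *For every $\alpha\in(2,3)$ the sequence $\mathbf A_n$ is tight. Each limit point has the form $\mathbf A(X)$ for a tip process $X$, and $\dim_HK=(\alpha-1)/2$ a.s.*

**Theorem 2.4.** *Let $\alpha=3$ and $V(n)=\sqrt{(\kappa/3)\log n}$. Then $A_n/(nV(n))\to[-1,1]$ in probability in the Hausdorff metric.*

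**Remark 2.5.** Together with [Am], these results give the limit law of the diameter for all $\alpha>\alpha_0$. We have not computed $\alpha_0$. We do not prove uniqueness for $2<\alpha\le\alpha_0$, and we do not address $\alpha\le2$.

*Notation and conventions.* Constants $c,C>0$ may change from line to line. In Sections 3 and 7 they depend on $p$. In Sections 4–6 they are **absolute** unless they carry a subscript. The filtration is denoted by $\mathscr F$, and "w.h.p." means with probability tending to one.

*Outline of the proof of Theorem 2.1.* Given Theorem 2.3, only uniqueness is needed. We regularize (2.1) below a time scale $\eta$. This changes the displacement of the tips by $O(\eta^{\beta-1})$ per unit time. We show that the later evolution amplifies a displacement by at most about $\eta^{-C(3-\alpha)^{3/2}}$. Since $\beta-1\ge(3-\alpha)/2$, the total effect vanishes as $\eta\to0$ when $\alpha$ is close to 3.

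## 3 Lattice aggregate. Limit points for $2<\alpha<3$

The two lemmas of this section also hold for $\alpha=3$. Write $R_k=R_k^+$ and $\Delta_k=R_k-R_{k-1}$. The left tip is treated by symmetry. Put $\pi(L)=L^{2-\alpha}$ if $\alpha<3$, and $\pi(L)=L^{-1}\log(2L)$ if $\alpha=3$.

We use the following classical facts [Sp, §§18–19, 28–29]. The potential kernel $\mathfrak a$ vanishes at 0, is positive and harmonic elsewhere, and $\mathfrak a(x+1)-\mathfrak a(x)\to\pm\sigma^{-2}$ as $x\to\pm\infty$. Moreover,
$$G_{\{0\}}(z,x)=\mathfrak a(z)+\mathfrak a(x)-\mathfrak a(z-x),\qquad G_{(-\infty,0]}(z,x)=\sum_{i=1}^{z\wedge x}u(z-i)u(x-i),$$
where $0\le u(i)\to\sqrt2/\sigma$. Versions of the next lemma appear in [AABK, Am].

**Lemma 3.1.** *Uniformly in finite nonempty $A$ and $L\ge1$:*

1. *$g_A(\max A+y)\le Cy$ for $y\ge1$, and $g_A(\max A+y)\sim y/\sigma^2$ as $y\to\infty$;*
2. *a walk started to the right of $A$ visits $(-\infty,\max A-L)$ before $\max A$ with probability at most $C\pi(L)$;*
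3. *if $\min A+L<x<\max A-L$, then $g_A(x)\le C\pi(L)|x-a|$ for all $a\in A$.*

*Proof.* Let $\max A=0$. The first claim follows from
$$\tfrac12\lim_{z\to\infty}G_{(-\infty,0]}(z,y)\le g_A(y)\le g_{\{0\}}(y)=\mathfrak a(y).$$
The walk enters $(-\infty,0]$ at $-w\le-1$ with probability at most $C\sum_{x\ge1}xp(x+w)\le Cw^{1-\alpha}$. By optional stopping for $\mathfrak a$, it then passes below $-L$ before hitting 0 with probability at most $C(1\wedge w/L)$. Summing over $w$ gives the second claim. The third follows from the second and $G_A(x,x)\le2\mathfrak a(x-a)$. ∎

In particular, uniformly in the configuration,
$$\mathbb P(\Delta_{k+1}=y\mid\mathscr F_k)=(1+o(1))\,\kappa\sum_{x\in A_k}k(R_k-x,y),\qquad y\to\infty, \tag{3.1}$$
and the upper bound holds up to a constant for all $y\ge1$. The next lemma is the argument of [BDKT] in our setting.

**Lemma 3.2.** *For $k,j\ge0$ and $L,y\ge1$,*
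$$\mathbb P(R_{k+j}-R_k\le L\mid\mathscr F_k)\le Ce^{-cjL^{-q}},\qquad \mathbb P(\Delta_{k+1}=y)\le Cy^{-1-q}.$$

*Proof.* By (3.1), each step moves the tip with conditional probability at least $c$. Let $m=\lceil L^q\rceil$. With probability at least $c$, the next $m$ steps put at least $cm$ particles to the right of $R_k$. Afterwards, as long as the tip has advanced by at most $L$, each step produces a jump longer than $L$ with probability at least $cmL^{1-\alpha}\ge c/m$. So in $2m$ steps the tip advances by more than $L$ with probability at least $c$, whatever the past. Iteration gives the first bound.

Since $x_i\le R_i$, the first bound shows that the expected number of particles of $A_k$ within distance $L$ of $R_k$ is at most $CL^q$. Summing (3.1) over dyadic distances gives $\mathbb P(\Delta_{k+1}=y)\le Cy^{q-\alpha}=Cy^{-1-q}$. ∎

*Proof of Theorem 2.3, except for the dimension.*

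**The tips.** We have $b_n^q\asymp n$ and $q<1$. By Lemma 3.2, for fixed $t,\delta>0$ and large $n$,
$$\mathbb E\sum_{k\le nt}\Big(\frac{\Delta_k}{b_n}\wedge\delta\Big)\le Ct\delta^{1-q},\qquad \mathbb P\Big(\max_{k\le nt}\Delta_k>\delta b_n\Big)\le Ct\delta^{-q}. \tag{3.2}$$
By (3.1), the conditional probability of a jump longer than $\delta b_n$ at a step $k\le nt$ is at most $C_{\delta,t}/n$. So the long jumps are tight in number and size and do not cluster in time, while the short ones have a uniformly small sum. Hence $X^n$ is tight. Any limit $X$ is the sum of its jumps and has no fixed jump times, and its coordinates never jump together.

**The measures.** Lemmas 3.1 and 3.2 give
$$\mathbb P(|x_k-R^{\iota_k}_{k-1}|>L)\le C\pi(L)+CL^{-q}.$$
The sign $\iota_k$ is independent of $\mathscr F_{k-1}$. A martingale variance bound therefore shows that for bounded Lipschitz $\phi$,
$$\frac2n\sum_{k\le nt}\phi(x_k/b_n)-\sum_{j=\pm}\int_0^t\phi(X_s^{n,j})\,ds\to0\quad\text{in probability}. \tag{3.3}$$
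This identifies the limit of $\mu_n$. Lemma 3.1(2) identifies that of $\mathrm{hm}_n$.

**The intensity.** Let $f$ be continuous with compact support in $(0,\infty)$. The function $\hat f(a)=\int f(y)k(a,y)\,dy$ is bounded and Lipschitz. By (3.1) and the choice of $b_n$,
$$n\,\mathbb E[f(\Delta_{k+1}/b_n)\mid\mathscr F_k]=\frac2n\sum_{x\in A_k}\hat f\Big(\frac{R_k-x}{b_n}\Big)+o(1)$$
uniformly for $k\le nt$. By (3.3), the compensator of $\sum_{k\le nt}f(\Delta_k/b_n)$ converges, jointly with $X^n$, to the one prescribed by (2.1). The compensated sums are bounded in $L^2$, so the martingale property passes to the limit. Thus $X$ is a tip process.

**The set.** Fix $\delta>0$, and put $L=\delta b_n$ and $M=n\pi(L)\asymp n^{(3-\alpha)/(\alpha-1)}$. Call $x_k$ *buried* if $R_{k-1}^-+L<x_k<R^+_{k-1}-L$. Every other particle of $A_n$ lies within $L$ of $\mathcal R=\{R_k^\pm:k\le n\}$. By Lemma 3.1(2), w.h.p. at most $M\log n$ particles are buried.

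Given the past and $a\in A_{k-1}$, Lemma 3.1(3) bounds by $C\pi(L)w^{-\alpha}$ the probability that $x_k$ is buried, has parent $a$, and $|x_k-a|=w$. This has two consequences.

First, the probability that some buried particle is farther than $L$ from its parent is at most $Cn^2\pi(L)L^{1-\alpha}\to0$.

Second, consider the edges from the first $M\log n$ buried particles to their buried children. Those longer than $M^{1/(\alpha-1)}$ have expected total length at most $CM^{\alpha/(\alpha-1)}\log n$. The shorter ones w.h.p. have total length at most $M^{\alpha/(\alpha-1)}\log n$.

Following ancestral lines, we conclude that w.h.p. all of $A_n$ lies within $2L+M^{\alpha/(\alpha-1)}\log^2n$ of $\mathcal R$. The second term is $o(b_n)$, because $\alpha(3-\alpha)<2(\alpha-1)$ for $\alpha>2$. Finally, $\mathcal R\subset A_n$, and $\mathcal R/b_n\to K$ along with $X^n\to X$. Since $\delta$ is arbitrary, $A_n/b_n\to K$. ∎

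## 4 Continuous-space model. The pace of the tips

In Sections 4–6 we assume $2<\alpha<3$ and put
$$\varepsilon=3-\alpha,\qquad T(L)=\sqrt\varepsilon\,L^q .$$
The next lemma says that a tip needs a time of order at most $T(L)$ to advance by $L$. The factor $\sqrt\varepsilon$ is the source of all smallness below. Indeed, a unit of mass at distance $a$ from a tip causes jumps at total rate
$$r(a):=\int_0^\infty k(a,y)\,dy=\frac{a^{1-\alpha}}{\alpha(\alpha-1)}\le\frac{\varepsilon}{T(a)^2}. \tag{4.1}$$

**Lemma 4.1.** *Let $h\ge0$, let $u$ be a stopping time, and let $Z$ be adapted and nondecreasing. Assume that at times $t>u$ it jumps by $y$ with intensity at least $\int_u^tk(h+Z_{t-}-Z_s,y)\,ds$. If $h>0$, assume also that $Z_t-th/T(h)$ is nondecreasing after $u$. Let $\tau>0$ be $\mathscr F_u$-measurable.*

1. *The variable $\Xi=1\vee\big(\tau/T(Z_{u+\tau}-Z_u)\big)$ satisfies $\mathbb P(\Xi\ge x\mid\mathscr F_u)\le Ce^{-cx^2}$.*
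2. *There is $\Xi\ge1$, with each conditional moment bounded by an absolute constant, such that*
$$T(Z_{t-}-Z_s)\ge\frac{(t-s)^2}{\tau\,\Xi},\qquad u\le s<t\le u+2\tau .$$

*Proof.* (1) Suppose $Z_{u+\tau}-Z_u\le L$, and let $h\le y\le L$. Cover the range of $Z$ on $[u,u+\tau]$ by at most $2L/y$ intervals of length $y$. By Cauchy–Schwarz, the pairs $u<s<t<u+\tau$ with $Z_t-Z_s\le y$ have measure at least $\tau^2y/(4L)$. For these pairs $k(h+Z_t-Z_s,y)\ge cy^{-\alpha}$. Hence the compensator $\Theta$ of $\sum_{u<t\le u+\tau}(1-e^{-\Delta Z_t/L})$ satisfies
$$\Theta\ge\frac{c\tau^2}{L^2}\int_h^Ly^{2-\alpha}dy=\frac{c\tau^2}{T(L)^2}\big(1-(h/L)^\varepsilon\big).$$
The exponential supermartingale gives $\mathbb E[e^{\Theta-(Z_{u+\tau}-Z_u)/L}\mid\mathscr F_u]\le1$. So if $(h/L)^\varepsilon\le\frac12$,
$$\mathbb P(Z_{u+\tau}-Z_u\le L\mid\mathscr F_u)\le Ce^{-c\tau^2/T(L)^2}.$$
If $(h/L)^\varepsilon>\frac12$, the drift makes the event impossible unless $\tau\le LT(h)/h=T(L)(L/h)^{\varepsilon/2}\le\sqrt2\,T(L)$. The same bound then holds after increasing $C$.

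(2) The assumptions remain valid at later stopping times. Let $\Xi_I$ be the variable from (1) for a dyadic subinterval $I$ of $[u,u+2\tau]$, and let $n(I)$ be its generation. Put $\Xi=32\sup_I2^{-n(I)}\Xi_I$. For $m\ge2$, its $m$-th moment is at most $C_m\sum_n2^{n-nm}$. Every $[s,t)$ contains a closed dyadic interval of length at least $(t-s)/4$, which gives the inequality. ∎

*End of the proof of Theorem 2.3.* Lemma 4.1 applies to $X^+$ with $h=0$. It gives $\mathbb E\int_0^1\!\int_0^1|X_t^+-X_s^+|^{-\gamma}ds\,dt<\infty$ for $\gamma<q$. By Frostman's criterion, $\dim_HK\ge q$.

Since $X$ is the sum of its jumps, the $\delta$-neighbourhood of $K$ has length at most $2\delta+\sum_{t\le1}(|\Delta X_t|\wedge2\delta)$. By (3.2) and Fatou's lemma, its mean is $O(\delta^{1-q})$. Hence $\dim_HK\le q$. ∎

## 5 Regularized process. Response to a displacement for $\alpha$ close to 3

Fix $h\in(0,1)$, and put $\eta=T(h)$ and $v=h/\eta$. The regularized process $Y=(Y^+,Y^-)$ moves with velocities $\pm v$ between jumps. It jumps as in (2.1), with $k(a,y)$ replaced by $k(h+a,y)$. It may be started at a time $t_0$ from any *past* $x$, that is, any càdlàg path on $[0,t_0]$ with $x^+$ and $-x^-$ nonnegative and nondecreasing.

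*Construction.* For $0<\vartheta<r(a)$, let $y(a,\vartheta)$ be the solution of $\int_y^\infty k(a,w)\,dw=\vartheta$. Put $y(a,\vartheta)=0$ for $\vartheta\ge r(a)$. Take a Poisson process of points $(t,s,\iota,j,\vartheta)$, $0<s<t$, with intensity $dt\,ds\,d\vartheta$ for each pair of signs $\iota,j$. At such a point the tip $Y^\iota$ jumps by $\iota\,y(a,\vartheta)$, where
$$a=h+\iota(Y^\iota_{t-}-Y^j_s).$$
We call $(j,s)$ the *parent* and $a$ the *distance* of the jump. Only points with $\vartheta<r(h)$ matter, and these are locally finite.

Given the past, the time and the parent of a jump, the ratio $\omega=y/a$ has density $\alpha(\alpha-1)\omega(1+\omega)^{-1-\alpha}$. Implicit differentiation gives
$$\frac{\partial y}{\partial a}=-(1+J),\qquad J=\frac{1+\omega}{\alpha\omega}\ge\frac13,\qquad \mathbb EJ=1. \tag{5.1}$$
Weighting the law of $\omega$ by $J$ produces the density
$$(\alpha-1)(1+\omega)^{-\alpha}\le2. \tag{5.2}$$

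*Some heuristics.* Suppose a tip is displaced, and then makes a jump whose parent was not displaced. By (5.1) the displacement is multiplied by $-J$, so its mean absolute value is unchanged. A similar balance occurs in couplings of the TCP process [BCGMZ]. Amplification can only come from the displaced mass that such a jump leaves behind. By (4.1) and Lemma 4.1, that mass should cause a further jump only with probability $O(\varepsilon)$. We now make this precise.

Fix a functional
$$F(x)=\Phi\Big(\int_0^1f_1(t)\cdot x_t\,dt,\dots,\int_0^1f_m(t)\cdot x_t\,dt\Big),$$
with bounded measurable $f_i$ and $\Phi\in C^1_b$. For $t_0\le1$, let $U(t_0,x)$ be the mean of $F(Y)$ when $Y$ starts from the past $x$. Let $x^{\iota,y}$ be the past obtained by moving $x^\iota_{t_0}$ outwards by $y$. Put $\theta=\frac14$ and
$$d=1\wedge T(x_{t_0}^+-x_{t_0}^-),\qquad H(z)=\int_0^{t_0}\frac{ds}{z+T(x^+_{t_0}-x_s^+)},\qquad W(z)=e^{\varepsilon^{3/2}H(z)} .$$
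Set $\Lambda^+(t_0,x)=(\eta+d)^{-\theta}W(\eta)$, and define $\Lambda^-$ symmetrically.

**Proposition 5.1.** *If $\varepsilon$ is smaller than an absolute constant, then for all $h,t_0,x,\iota$ and $y\ge0$,*
$$|U(t_0,x^{\iota,y})-U(t_0,x)|\le C_F\,y\,\Lambda^\iota(t_0,x).$$

The rest of the section is the proof. We take $\iota=+$.

*Linearization.* Start $Y$ from $x^{+,\zeta}$, with the same Poisson points for all $\zeta\ge0$. The function $y(\cdot,\vartheta)$ is continuous, and analytic except at one point. By induction over the Poisson points before time 1, the jump sizes are continuous in $\zeta$ and analytic outside a closed countable set. So the increment of $F(Y)$ over $\zeta\in[0,y]$ is at most $\int_0^y|\partial_\zeta F(Y)|\,d\zeta$ in absolute value. By Fubini's theorem it suffices to show, for fixed $\zeta$, that $D=\partial_\zeta Y$ satisfies
$$\mathbb E(|D_t^+|+|D_t^-|)\le C\Lambda^+(t_0,x),\qquad t\le1. \tag{5.3}$$
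Almost surely $D$ vanishes before $t_0$, equals $(1,0)$ at $t_0$, and changes only at jumps. At a jump of the tip $\iota$ with parent $(j,s)$,
$$D^\iota_t=D_{t-}^\iota-(1+J)(D^\iota_{t-}-D_s^j). \tag{5.4}$$

*Pulses.* Fix a time $u\ge t_0$ and a side $\iota$. Call a jump of $Y^\iota$ after time $u$ *outer* if its parent is not of the form $(\iota,s)$ with $s\ge u$. The *pulse* born at $(u,\iota)$ is the path which vanishes before $u$ and on the side $-\iota$, and which on the side $\iota$ equals
$$P_t=\prod_{\text{outer jumps in }(u,t]}(-J),\qquad t\ge u .$$
A pulse satisfies (5.4) except at jumps with a parent $(\iota,s)$, $s\ge u$. We correct each defect by adding a multiple of a new pulse, born at the time and on the side of that jump. These *children* are of two kinds:

- (a) the tip $\iota$ jumps, and the coefficient has absolute value $(1+J)|P_{t-}-P_s|$;
- (b) the tip $-\iota$ jumps, and the coefficient has absolute value $(1+J)|P_s|$.

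Start from the *root*, born at $(t_0,+)$, and iterate, counting only pulses born by time 1. By linearity, $D$ is the finite sum of all these pulses, each multiplied by the product of the coefficients along its lineage.

By (5.1), $|P_t|$ is a martingale with mean one. Let $\mathbb Q$ be the measure with this density process. Under $\mathbb Q$ the ratios $\omega$ of the outer jumps are independent with density (5.2), and all other intensities are unchanged. So Lemma 4.1 applies to both tips after time $u$ under $\mathbb Q$. It also applies if the density is stopped at a time $s$.

*Weights.* Put $z(t)=t-t_0+\eta$. For a pulse born at time $u$ by a jump of size $y_u$, with $y_u=0$ for the root, put
$$z=z(u),\qquad \ell=T(h+y_u)\wedge z,\qquad \varphi=(z/\ell)^\theta\,\Gamma(z).$$
Here $\Gamma(z)=z^{-\theta}$ if the lineage of the pulse contains a step of kind (b). Such a pulse is called *crossed*. Otherwise the pulse is *plain*, it lives on the side $+$, and $\Gamma(z)=(z+d)^{-\theta}W(z)$.

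In both cases $\Gamma$ is decreasing and $\varphi\ge3^{-\theta}$. The weight of the root is $\Lambda^+(t_0,x)$.

**Lemma 5.2.** *For a pulse of weight $\varphi$ born at time $u$,*
$$\mathbb E\Big[\sum_{\rm children}|\text{coefficient}|\cdot\text{weight}\ \Big|\ \mathscr F_u\Big]\le C\sqrt\varepsilon\,\varphi .$$

*Proof.* All expectations are conditional on $\mathscr F_u$. Suppose a child is born at time $t$ by a jump of distance $a$, and let $\ell'$ be its parameter. Since $1+J\le4J$, (5.2) gives
$$\mathbb E_\omega\big[(1+J)(z(t)/\ell')^\theta\big]\le C\big(1+z(t)/T(a)\big)^\theta. \tag{5.5}$$

**Step 1: children of kind (b).** These are crossed. For a jump at time $u+w$ we have $T(a)\ge\max(\ell,d,w/\Xi)$, where $\Xi$ comes from Lemma 4.1(1) for the tip $-\iota$. Also $z(u+w)\ge\ell+w$. For each parent time $s\in[u,u+w]$ we use $|P_s|$ as a density. By (4.1) and (5.5), the contribution is at most
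$$C\varepsilon\int_0^\infty\frac{w\,dw}{(\ell+d+w)^2(\ell+w)^\theta}\le C\varepsilon(\ell+d)^{-\theta}\le C\varepsilon\varphi .$$

**Step 2: the cost of one outer jump.** An outer jump at time $t$ changes $P$ by $(1+J)|P_{t-}|\le4|P_t|$ in absolute value. So the children of kind (a) contribute at most
$$4\,\mathbb E_{\mathbb Q}\sum_{\text{outer }t\le1}\Psi_t. \tag{5.6}$$
Here $\Psi_t$ is the conditional $\mathbb P$-mean, given $\mathscr F_t$, of the sum of $(1+J)\cdot\text{weight}$ over the children of kind (a) born after $t$ with parent time in $[u,t)$.

For such a parent time $s$, put $e_s=T(|Y^\iota_t-Y^\iota_s|)$. At time $t+w$ we have $T(a)\ge\max(e_s,w/\Xi)$, with $\Xi$ from Lemma 4.1(1). By (4.1) and (5.5),
$$\begin{aligned}\Psi_t&\le C\varepsilon\,\Gamma(z(t))\int_u^tds\int_0^\infty\Big(1+\frac{z(t)+w}{e_s+w}\Big)^\theta\frac{dw}{(e_s+w)^2}\\&\le C\varepsilon\,\Gamma(z(t))\int_u^t\Big(1+\frac{z(t)}{e_s}\Big)^\theta\frac{ds}{e_s}.\end{aligned}$$

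Next we average over the size of the outer jump. Put
$$B_t=h+y_u+|Y^\iota_{t-}-Y^\iota_u|,\qquad b_s=|Y^\iota_{t-}-Y_s^\iota|\le B_t .$$
The distance of an outer jump is at least $B_t$, so $e_s\ge T(B_t)(\omega+b_s/B_t)^q$. Under (5.2), for $0<b\le1$,
$$\mathbb E\big[1\vee(\omega+b)^{-q(1+\theta)}\big]\le1+2\int_b^1w^{-1-q\theta}dw\le Cb^{-q\theta}.$$
Therefore we may replace $\Psi_t$ in (5.6) by the predictable quantity
$$\bar\Psi_t=C\varepsilon\,\Gamma(z(t))\Big(1+\frac{z(t)}{T(B_t)}\Big)^\theta T(B_t)^{\theta-1}\int_u^tT(b_s)^{-\theta}ds .$$

**Step 3: a bound valid for every past.** Let $\tau_i=2^i\ell$. Split time into the shells $I_0=(u,u+2\ell]$ and $I_i=(u+\tau_i,u+2\tau_i]$, $i\ge1$. Fix a shell, write $\tau=\tau_i$, and take $\Xi$ from Lemma 4.1(2). Throughout the shell,
$$z(t)\ge\tau,\qquad T(B_t)\ge\tau/\Xi,\qquad \int_u^tT(b_s)^{-\theta}ds\le C\Xi^\theta\tau^{1-\theta}.$$
Hence
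$$\bar\Psi_t\le C\varepsilon\,\Xi^{2\theta}\,\Gamma(z(t))\Big(\frac{z(t)}\tau\Big)^\theta\Big(\frac\tau{T(B_t)}\Big)^{1-\theta}. \tag{5.7}$$

Each outer jump multiplies $B_t$ by at least $1+\omega$. So the sum of the last factor over the outer jumps in the shell is at most
$$\Xi^{1-\theta}\sum_{m\ge0}\prod_{j=1}^m(1+\omega_j)^{-q(1-\theta)},$$
where the $\omega_j$ are independent with density (5.2). The series has bounded $L^2(\mathbb Q)$ norm. By Cauchy–Schwarz, the shell contributes to (5.6) at most
$$C\varepsilon\sup_{t\in I_i}\Gamma(z(t))\,(z(t)/\tau_i)^\theta .$$

For a crossed pulse this equals $C\varepsilon\tau_i^{-\theta}$. The sum over $i$ is at most $C\varepsilon\ell^{-\theta}=C\varepsilon\varphi$, and we are done. For a plain pulse, the shells with $\tau_i<2z$ contribute at most $C\varepsilon\Gamma(z)\sum_i(z/\tau_i)^\theta\le C\varepsilon\varphi$.

**Step 4: plain pulses and $\tau=\tau_i\ge2z$.** Now (5.7) gives $\bar\Psi_t\le C\varepsilon\,\Xi^2\Gamma(\tau)$. The possible parents of an outer jump in the shell fall into three groups.

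- Side $+$, time in $[t_0,u)$. Their mass is at most $z$, and $T(a)\ge\tau/\Xi$.
- Side $-$, time after $t_0$. Their mass is at most $3\tau$, and $T(a)\ge\max(\tau/\Xi,d)$.
- Either side, time $s<t_0$. Here $T(a)\ge\max(\tau/\Xi,\,T(x^+_{t_0}-x_s^+))$.

For $e\ge0$ we have $\tau(\tau+e)^{-2}\le2[(\tau/2+e)^{-1}-(\tau+e)^{-1}]$. Passing to the compensator and using (4.1), the shell contributes at most
$$C\varepsilon^2\,\Gamma(\tau)\Big[\frac z\tau+\frac{\tau^2}{(\tau+d)^2}+H(\tau/2)-H(\tau)\Big].$$
We sum over $\tau=\tau_i\ge2z$. The first two terms give at most $C\varepsilon^2\Gamma(z)$, since $W$ is nonincreasing and $\sum\tau^2(\tau+d)^{-2-\theta}\le C(z+d)^{-\theta}$. For the remaining term,
$$\varepsilon^{3/2}\big(H(\tau/2)-H(\tau)\big)W(\tau)\le W(\tau/2)-W(\tau).$$
This telescopes, and the term contributes at most $C\sqrt\varepsilon\,\Gamma(z)$. Since $\Gamma(z)\le\varphi$, the lemma follows. ∎

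*Proof of Proposition 5.1.* Take $\varepsilon$ so small that the factor in Lemma 5.2 is at most $\frac12$. Consider the $g$-th generation of pulses, and sum their weights multiplied by the absolute values of their accumulated coefficients. The mean of this sum is at most $2^{-g}\Lambda^+(t_0,x)$. Weights are at least $3^{-\theta}$, and each $|P_t|$ has conditional mean one. Summing over $g$ gives (5.3). ∎

## 6 Uniqueness of the tip process

*Proof of Theorem 2.1.* Let $X$ be any tip process, and let $Y^h$ be the regularized process started from the origin at time 0. We show that
$$\mathbb EF(X)=\lim_{h\to0}\mathbb EF(Y^h). \tag{6.1}$$
The functionals $F$ determine the law of $X$ on $[0,1)$, and scaling extends uniqueness to all times. Theorem 2.3 then completes the proof.

The function $y(a,\vartheta)$ is monotone in $a$, and
$$\int_0^\infty y(a,\vartheta)\,d\vartheta=\int_0^\infty yk(a,y)\,dy=c_\alpha a^{2-\alpha}$$
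is bounded and Lipschitz for $a\ge h$. Running two copies of $Y$ with the same Poisson points and applying Gronwall's lemma, we get
$$|U(t,x)-U(t,x')|\le C_{\alpha,h,F}\Big(|x_t-x'_t|+\int_0^t|x_s-x_s'|\,ds\Big). \tag{6.2}$$

Put $U_t=U(t,X)$, so that $U_0=\mathbb EF(Y^h)$ and $U_1=F(X)$. By (6.2) and the Markov property of the history of $Y$,
$$|U_{t'}-U_t|\le C_{\alpha,h,F}\big(t'-t+|X_{t'}-X_t|\big),\qquad t<t' .$$
Since $X$ is the sum of its jumps, $U_1-U_0$ is the sum of the jumps of $U_t$ plus $\int_0^1U_t'\,dt$.

Define
$$\mathcal L^h_t=\sum_{\iota,j}\int_0^tds\int_0^\infty\big[U(t,X^{\iota,y})-U(t,X)\big]\,k\big(h+|X_t^\iota-X_s^j|,y\big)\,dy .$$
Define $\mathcal L_t^0$ in the same way, with the same $U$ but with $h=0$ in the kernel. By (2.1), the expected sum of the jumps of $U_t$ is $\mathbb E\int_0^1\mathcal L_t^0\,dt$. Integrability follows from (6.2) and Lemma 4.1, because $\beta(\alpha-2)=2-\beta<1$.

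At almost every $t$, the path $X$ has derivative zero and $U_t'$ exists. Fix such a $t$, and let $\tilde X$ continue $X|_{[0,t]}$ with velocities $\pm v$. Conditioning on the jumps of $Y$ in $(t,t+\delta]$ gives
$$U_t=U(t+\delta,\tilde X)+\delta\mathcal L_t^h+o(\delta).$$
By (6.2), at a cost $o(\delta)$ we may replace $\tilde X$ by $X|_{[0,t+\delta]}$ with both final values moved outwards by $v\delta$. Write $\Lambda_t^\pm=\Lambda^\pm(t,X)$. These functions are right-continuous, and neither increases when a tip is moved outwards. So Proposition 5.1 gives
$$|U_t'+\mathcal L_t^h|\le C_F\,v\,(\Lambda_t^++\Lambda_t^-).$$

We apply the proposition once more, to $\mathcal L^0_t-\mathcal L_t^h$, using
$$\int_0^\infty y\,|k(a,y)-k(a+h,y)|\,dy\le C_\alpha\min(a^{2-\alpha},ha^{1-\alpha}).$$
The right side decreases in $a$, and $|X^\iota_t-X_s^{-\iota}|\ge|X_t^\iota-X_s^\iota|$. Thus
$$|\mathbb EF(X)-\mathbb EF(Y^h)|\le C_{\alpha,F}\sum_\iota\int_0^1\mathbb E\big[\Lambda_t^\iota\,(v+N_t^\iota)\big]dt, \tag{6.3}$$
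where
$$N_t^\iota=\int_0^t\min\big(|X^\iota_t-X^\iota_s|^{2-\alpha},\ h|X^\iota_t-X^\iota_s|^{1-\alpha}\big)\,ds .$$

We estimate the factors in $L^3$. We have $v=C_\alpha\eta^{\beta-1}$. Lemma 4.1 and Minkowski's inequality give
$$\|N_t^\iota\|_3\le C_\alpha\Big(\int_0^\eta w^{\beta-2}dw+h\int_\eta^\infty w^{-2}dw\Big)\le C_\alpha\eta^{\beta-1}.$$
For the past $X|_{[0,t]}$, Lemma 4.1 also gives $\|d^{-\theta}\|_3\le Ct^{-\theta}$.

Finally, let $\Xi_i$ be the variable of Lemma 4.1(1) for the interval $[t-2^i\eta,\,t-2^{i-1}\eta]$. Splitting the integral defining $H$ dyadically gives
$$H(\eta)\le2+2\sum_{i\ge1:\ 2^i\eta\le t}\Xi_i .$$
These intervals do not overlap, and there are at most $\log_2(1/\eta)$ of them. For $0\le\lambda\le6$, the conditional mean of $e^{\lambda\Xi_i}$ at the start of its interval is at most $e^{C\lambda}$. Successive conditioning yields $\|W(\eta)\|_3\le C\eta^{-C\varepsilon^{3/2}}$, with $C$ absolute.

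By Hölder's inequality, the right side of (6.3) is at most
$$C_{\alpha,F}\,\eta^{\,\beta-1-C\varepsilon^{3/2}}.$$
Since $\beta-1\ge\varepsilon/2$, the exponent is positive for all small $\varepsilon$. This proves (6.1). ∎

## 7 The critical case $\alpha=3$

**Proposition 7.1.** *For each $\delta>0$, w.h.p. $R_n-R_0\ge(1-\delta)nV(n)$, uniformly over finite nonempty initial sets $A_0$.*

*Proof.* For adapted $\xi_k\in[0,1]$, the exponential supermartingale with parameter $1/\log n$ shows that, with probability at least $1-n^{-2}$,
$$\sum_{k\le n}\xi_k\ge(1-o(1))\sum_{k\le n}\mathbb E[\xi_k\mid\mathscr F_{k-1}]-2\log^2n. \tag{7.1}$$
Let $S(y)=\sum_{k\le n}(\Delta_k\wedge y)$. By (7.1), w.h.p. $S(1)\ge cn$. We may work on the event $S(\infty)\le nV(n)$.

Fix an integer $m\ge3$ and $\lambda\in[n^{-1+1/(2m)},n^{-1/(2m)}]$. We first bound from below the mass seen from the tip,
$$N_k(\lambda)=\sum_{x\in A_k}e^{-\lambda(R_k-x)}.$$
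Let $\chi_k$ be the indicator of $\{x_k\ge R_{k-1}-\log n\}$. By Lemma 3.1(2), its conditional mean is at least $\frac12-o(1)$. Define
$$Z_0=1,\qquad Z_k=1\vee\big((Z_{k-1}+\chi_k)e^{-\lambda\Delta_k}\big).$$
By induction, $Z_k\le k+1$ and $Z_k-1\le e^{\lambda\log n}N_k(\lambda)$. Put $S_\lambda=S(\lambda^{-1}\log(n+1))$. Telescoping $\log Z_k$ gives
$$\sum_{k\le n}\frac{\chi_k}{Z_{k-1}+1}\le\log(n+1)+\lambda S_\lambda .$$
By (7.1), $\sum_{k\le n}(Z_{k-1}+1)^{-1}\le(2+o(1))\lambda S_\lambda$. As $\lambda S_\lambda=o(n)$, Cauchy–Schwarz yields
$$\sum_{k<n}N_k(\lambda)\ge(1-o(1))\frac{n^2}{2\lambda S_\lambda}. \tag{7.2}$$
W.h.p. this holds on a geometric grid of ratio $1+1/\log n$. By monotonicity it then holds for all $\lambda$ in our interval.

Let $y_j=n^{j/m}$, and take $2\le j\le m-1$ and $y_{j-1}\log n<y\le y_j/\log^3n$. In (3.1) write $(a+y)^{-4}=\frac16\int_0^\infty\lambda^3e^{-\lambda(a+y)}d\lambda$. Applying (7.2) for $1/\log n\le\lambda y\le\log n$, we get
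$$\sum_{k\le n}\mathbb P(\Delta_k=y\mid\mathscr F_{k-1})\ge(1-o(1))\frac{\kappa n^2}{6y^2S(y_j)} .$$
Now use (7.1) with $\xi_k=(\Delta_k\wedge y_j-\Delta_k\wedge y_{j-1})/y_j$. For $s_j=S(y_j)/(nV(n))$ it gives
$$s_j(s_j-s_{j-1})\ge\gamma:=\frac{1-o(1)}{2m}.$$

Define $w_1=0$ and $w_j>0$ by $w_j(w_j-w_{j-1})=\gamma$. Then $s_j\ge w_j$ and $w_j^2\ge(j-1)\gamma$. Also $w_j^2-w_{j-1}^2=2\gamma-\gamma^2/w_j^2$. Hence
$$s_{m-1}^2\ge\gamma\,(2m-5-\log m).$$
Taking $m$ large proves the claim. ∎

*Proof of Theorem 2.4.* As in Lemma 3.2, the lower bound on the pace gives an upper bound on the mass behind the tip. Fix $\delta>0$ and put $j_1=(1+\delta)L/V(L)$. Apply Proposition 7.1 to successive blocks of $j_0=\lceil L/\log^2L\rceil$ steps, and compare the number of successful blocks with a binomial variable. For large $L$ this gives
$$\mathbb P(R_k-R_{k-j}\le L)\le e^{-c_\delta j/j_0},\qquad j_1\le j\le k .$$

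Let $m_k(L)$ be the expected number of particles of $A_k$ within $L$ of $R_k$. Particles older than $j_1$ steps contribute $O(j_0)=o(L/V(L))$ to it. So $m_k(L)\le CL/V(L)$ for all $k$ and $L\ge2$.

Suppose now that $k\ge2L$. As $L\to\infty$, w.h.p. the right tip had passed $2L$ before the last $j_1$ steps. By Lemma 3.1(2), a particle arriving from $-\infty$ during these steps lands within $L$ of $R_k$ with probability $o(1)$. Since $\delta$ is arbitrary,
$$m_k(L)\le(1+o(1))\frac L{2V(L)},\qquad k\ge2L,\quad L\to\infty .$$

Insert these two bounds in (3.1) and integrate by parts. For all $k$ and $y\ge2$ we get $\mathbb P(\Delta_{k+1}=y)\le C/(y^2V(y))$. For $k\ge n/\log n$ and $y\le n/\log^3n$ we get, as $y\to\infty$,
$$\mathbb P(\Delta_{k+1}=y)\le(1+o(1))\frac{\kappa y}{2V(y)}\int_0^\infty\frac{4a\,da}{(a+y)^5}=(1+o(1))\frac{V'(y)}y .$$
The remaining $k\le n$ and $y\le n\log n$ contribute $o(nV(n))$ to the expected displacement. Thus the jumps of size at most $n\log n$ have expected sum at most $(1+o(1))nV(n)$. By Lemma 3.2, w.h.p. there are no longer jumps.

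Together with Proposition 7.1, this shows that $R_n/(nV(n))\to1$ in probability. By monotonicity and symmetry, $R^\pm_{\lfloor nt\rfloor}/(nV(n))\to\pm t$ uniformly on $[0,1]$ in probability. The set $A_n$ contains all earlier tips and lies between the current ones, and the theorem follows. ∎
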